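# Angular Stripe Phase at Large Detuning without Spin-Dependent Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a strongly interacting pancake-like Bose gas with spin-orbital-angular-momentum coupling breaks axial symmetry in a wide detuning window, even when the intra- and inter-spin interactions are equal or slightly immiscible. The proof uses the full Gross-Pitaevskii functional and assumes no form for the ground state. For every angular-momentum transfer $2n\hbar$, the window extends to a detuning proportional to $\Omega^{2/3}$, where $\Omega$ is the Rabi frequency, and it grows without bound with the size of the cloud. Inside it, one spin component has an off-axis vortex and its angular contrast approaches 100% on suitable rings. Matching energy bounds show that $2/3$ is the exact exponent for this mechanism. They also locate $n$ successive changes of the winding numbers, at detunings scaling as $\Omega^{2m/(2m+n)}$ with $m=1,\dots,n$.

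---

***Introduction.***—Raman beams couple the spin of an ultracold atom to its motion, and the resulting Bose condensates can develop stripes with supersolid-like properties [1]. With co-propagating Laguerre-Gaussian beams, the spin couples to orbital angular momentum [2–4]. This spin-orbital-angular-momentum coupling (SOAMC) has been realized in $^{87}$Rb [5–7], and its stripes run along the angular direction.

Using a three-mode variational ansatz, Chen, Peng, Zou, Liu and Hu [8] predicted two angular stripe phases, III and IV, besides the symmetric vortex-antivortex pair phase I and half-skyrmion phase II. They found phase IV to be insensitive to the difference $g-g_{\uparrow\downarrow}$ between the intra- and inter-spin interactions. To obtain a usable window of two-photon detuning $\delta$, about $1.5\hbar\omega_r$, they turned to strongly miscible $^{41}$K.

Related symmetry-broken states have been found numerically, including meron pairs [2], vortex molecules [9] and vortex necklaces [10]. High stripe contrast was predicted in Ref. [11]. The closest work on detuning is Ref. [12], which treated a weakly interacting gas, mainly at $g_{\uparrow\downarrow}=g/2$. It found stripes at large detuning for a transfer of $4\hbar$, but only at small detuning for the experimental value $2\hbar$, and it recommended making $g_{\uparrow\downarrow}/g$ as small as possible. The narrow parameter window has been identified as the obstacle to observation [13].

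In this work, we show that a wide detuning window requires neither miscibility nor a large transfer. As in Ref. [8], an angular stripe phase means a ground state that superposes different angular momenta and breaks axial symmetry. We prove that such a phase occupies the region $|\delta|\lesssim\Omega^{2/3}$ of a strongly interacting gas, and we determine the ground-state energy accurately enough to fix the exponent.

The mechanism combines two known ingredients: the screening of a light-induced flux by vortices [6], and the filling of vortex cores by a second spin state [14]. The new point is that the detuning sets both the size of the flux region and the size of the cores, and that a filled core is incompatible with the axial symmetry of SOAMC.

***The model.***—We set $\hbar=m=\omega_r=1$ and work in the laboratory frame. Ground states minimize

$$
E[\Psi]=\int\Big[\tfrac12|\nabla\Psi|^2+V|\Psi|^2+\Psi^\dagger M\Psi+\tfrac{g_+}{2}|\Psi|^4+\tfrac{g_-}{2}(\Psi^\dagger\sigma_z\Psi)^2\Big]d^2r
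\tag{1}
$$

at $\int|\Psi|^2=N$. Here $V=r^2/2$, $g_\pm=(g\pm g_{\uparrow\downarrow})/2$ with $g_+>0$, and

$$
M=\begin{pmatrix}\delta/2&\Omega(r)e^{-2in\phi}\\ \Omega(r)e^{2in\phi}&-\delta/2\end{pmatrix},\qquad
\Omega(r)=\Omega\Big(\frac rR\Big)^{2n}e^{-2r^2/R^2}.
$$

The beam waist is $R$, and $n\ge1$ is an integer. The case $n=1$ is the model of Ref. [8], up to a reflection. Complex conjugation combined with $\sigma_x$ reverses $\delta$, so we take $\delta\le0$.

An axially symmetric state has components $f_\uparrow(r)e^{-ik\phi}$ and $f_\downarrow(r)e^{i(2n-k)\phi}$, with angular momentum $l_z=n-k$. For $n=1$, phase I has $k=1$ and phase II has $k=0$ or $2$.

The eigenvalues of $M$ are $\pm B(r)$, with $B=[\delta^2/4+\Omega(r)^2]^{1/2}$. Let $\eta>0$ be the scalar Gross-Pitaevskii ground state of $N$ atoms in the potential $V-B$ with coupling $g_+$. Denote its energy by $E_\eta$ and its chemical potential by $\mu$. We define the cloud size $L$ and the density scale $\rho_0$ by

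$$\mu+|\delta|/2=L^2/2=g_+\rho_0 .$$

Radii are measured by $s=r/L$, and a *ring* is a circle centered on the axis. In units of $1/L^2$, the Raman coupling, detuning and spin interaction are

$$
A=\Omega L^{2n+2}/R^{2n},\qquad D=|\delta|L^2/2,\qquad \Gamma=|g_-|\rho_0L^2 .
$$

Two lengths control the problem:

$$
s_*=(D_*/A)^{1/2n},\qquad \xi_*=D_*^{-1/2}\le s_*,\qquad\text{where } D_*=\max\{D,A^{1/(n+1)}\}.
$$

When $D_*=D$, the gas is polarized within the radius $s_*$, and $\xi_*$ is the healing length of its spin. Throughout we fix $\kappa\in(0,1)$ and assume

$$
\Omega(r)\le(1-\kappa)V(r)\ \text{ for all } r,\qquad L\le R,\qquad D\le A,\qquad \Gamma s_*^2\le1 .
\tag{2}
$$

The first condition says that the beams do not overturn the trap. For $n=1$ and $R=20$, as in Ref. [8], it reads $\Omega\le200(1-\kappa)$. The last condition allows either sign of $g-g_{\uparrow\downarrow}$ and is automatic when $g=g_{\uparrow\downarrow}$. For large $A$, these conditions make $L^4$ comparable to $g_+N$.

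***Phase diagram.***—The result can be anticipated from an energy balance of the kind used for rotating condensates [15,16]. The polarized core carries a synthetic flux of $n$ quanta. Placing $k$ vortices in it reduces the surrounding flow, while each vortex costs a logarithm cut off at $\xi_*$. In units of $\pi\rho_0$, the total is

$$
\Phi_k=Q_k\ell_0+k\ell_1,\qquad Q_k=n^2+(n-k)^2,\qquad \ell_0=\ln\frac1{s_*},\quad \ell_1=\ln\frac{s_*}{\xi_*}.
\tag{3}
$$

In particular,

$$\Phi_0-\Phi_1=\ln(A/D_*^{3/2}),\tag{4}$$

so vortices enter when $D\lesssim A^{2/3}$, whatever the value of $n$.

A symmetric state with $0<k<2n$ cannot take advantage of this. Both of its components wind around the axis, so its core is empty and costs an additional large logarithm. The following theorem makes the argument rigorous. We define the angular contrast of the density $n_\sigma=|\Psi_\sigma|^2$ on a ring by

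$$\mathcal C_\sigma(r)=\frac{\max_\phi n_\sigma-\min_\phi n_\sigma}{\max_\phi n_\sigma+\min_\phi n_\sigma}.$$

**Theorem 1.** *Assume (2). There is $c>0$, depending only on $n$ and $\kappa$, such that the following holds for $A\ge1/c$ and $D\le cA^{2/3}$.*

*(i) Every ground state has a spin component $\sigma$ with different winding numbers on two rings in $s\le1/2$. Hence no ground state is axially symmetric, and $\sup_r\mathcal C_\sigma(r)=1$.*

*(ii) Every axially symmetric state lies above the ground state by at least $c\rho_0\ln(A/D_*^{3/2})$.*

In trap units, the window is

$$
|\delta|\le 2c\,\big(\Omega L^{2n-1}/R^{2n}\big)^{2/3}.
\tag{5}
$$

It does not contain $g-g_{\uparrow\downarrow}$. For $n=1$ and fixed $\Omega/R^2$, it grows as $(g_+N)^{1/6}$.

***Critical detunings.***—We next show that Eq. (3) gives the true ground-state energy $E_0$, up to a bounded multiple of $\rho_0$. When $D_*=D$,

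$$
\Phi_k-\Phi_{k-1}=\frac{3n-2k+2}{2n}\ln\frac D{D_k},\qquad
D_k=A^{\frac{2(n-k+1)}{3n-2k+2}},\qquad k=1,\dots,n .
\tag{6}
$$

Thus $D_1=A^{2/3}>D_2>\dots>D_n=A^{2/(n+2)}$.

**Theorem 2.** *Assume (2) and fix $a$ with $\frac1{n+1}<a<\frac2{n+2}$. There is $\Lambda$, depending only on $n,\kappa,a$, such that for $A\ge\Lambda$ and $D\ge A^a$,*

$$
\Big|E_0-E_\eta-\pi\rho_0\min_{0\le k\le n}\Phi_k\Big|\le\Lambda\rho_0 .
\tag{7}
$$

*Suppose also that $\Lambda D_{k+1}\le D\le D_k/\Lambda$ for some $0\le k\le n$, where an inequality involving $D_0$ or $D_{n+1}$ is omitted. Then:*

*(i) In every ground state, the spin components have winding numbers $(-k,2n-k)$ on all rings with $s_*\le s\le1/4$, except for a set of radii with $\int ds/s\le\Lambda$.*

*(ii) If $k=0$, an axially symmetric state lies within $\Lambda\rho_0$ of the ground state.*

*(iii) If $k\ge2$, every ground state has a ring of radius $s\ge s_*/\Lambda$ on which the density of the lower dressed state vanishes at one point and exceeds $\rho_0/5$ at another.*

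The two theorems fix the exponent. In units of $\rho_0$, the energy gained by breaking the symmetry diverges when $A\to\infty$ and $D/A^{2/3}\to0$, and it is bounded for $D\ge\Lambda A^{2/3}$. In the latter region the winding numbers are those of the half-skyrmion. We do not prove that the ground state is exactly symmetric there.

For $n=1$, the state inside the window of Theorem 2 has the outer winding numbers $(-1,1)$ of phase I and an asymmetric center, as in phase IV. For $n=2$, a second change occurs at $D\sim A^{1/2}$.

***Experimental detection.***—To illustrate the scales, take $n=1$, $R=20$, $\Omega=100$, $L=10$ and the rubidium ratio $g_{\uparrow\downarrow}/g=100.40/100.86$ used in Ref. [8]. Then $A=2500$ and $\Gamma\approx11$, and conditions (2) hold for all $D\le A^{2/3}$. The detuning corresponding to $D=A^{2/3}$ is $3.7\hbar\omega_r$. The miscibility scale $(g-g_{\uparrow\downarrow})\rho_0$, which limits stripes at weak Raman coupling, is only $0.23\hbar\omega_r$. We have not evaluated $c$ or $\Lambda$, so this compares scales and does not certify a window for these particular numbers.

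The signature to look for is an off-axis phase singularity in one spin component. For $k=1$, the rings of high contrast may lie where that component is dilute, and we make no claim about the radially integrated correlation function of Ref. [8]. For $k\ge2$, Theorem 2(iii) guarantees a modulation comparable to the peak density.

***Conclusions.***—We have proved, in the full Gross-Pitaevskii theory, that an angular stripe phase occupies a detuning window scaling as $\Omega^{2/3}$. It exists for equal, slightly miscible and slightly immiscible interactions, including at the angular-momentum transfer used in Ref. [7]. The exponents of all $n$ changes of winding number are exact. The prefactors, and exact symmetry beyond the window, remain open.

### References

[1] Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012).
[2] Y.-X. Hu, C. Miniatura, and B. Grémaud, arXiv:1410.8634.
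[3] M. DeMarco and H. Pu, arXiv:1411.6895.
[4] C. Qu, K. Sun, and C. Zhang, arXiv:1502.08052.
[5] H.-R. Chen *et al.*, Phys. Rev. Lett. **121**, 113204 (2018).
[6] P.-K. Chen *et al.*, arXiv:1808.00975.
[7] D. Zhang *et al.*, Phys. Rev. Lett. **122**, 110402 (2019).
[8] X.-L. Chen, S.-G. Peng, P. Zou, X.-J. Liu, and H. Hu, arXiv:1901.02595.
[9] Y. Duan, Y. M. Bidasyuk, and A. Surzhykov, arXiv:2010.10965.
[10] *Vortex phases and domain walls in trapped spinor Bose-Einstein condensates with inhomogeneous spin-orbital-angular-momentum coupling*, arXiv:2411.01590.
[11] N.-C. Chiu, Y. Kawaguchi, S.-K. Yip, and Y.-J. Lin, arXiv:2005.12007.
[12] K.-J. Chen, F. Wu, J. Hu, and L. He, arXiv:1911.00255.
[13] S.-G. Peng *et al.*, AAPPS Bull. **32**, 36 (2022).
[14] K. Kasamatsu, M. Tsubota, and M. Ueda, arXiv:cond-mat/0411544.
[15] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).
[16] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).
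[17] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
[18] C. B. Morrey, Am. J. Math. **80**, 198 (1958).
[19] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier, J. Funct. Anal. **152**, 379 (1998).
[20] E. Sandier and S. Serfaty, arXiv:1011.4616, Proposition 2.1.

---

# Supplemental Materials

Lengths are now in units of $L$, so $s=|x|$. The positive constants $C,c$ may change from line to line. They depend only on $n$ and $\kappa$, and in Sec. V also on $a$. We always take $A$ sufficiently large.

## I. Background density and splitting of the energy

Put $\varepsilon=L^{-2}$, $\lambda=L/R\le1$, $X=\sqrt{2/\kappa}$, and

$$W=As^{2n}e^{-2\lambda^2s^2},\qquad b=\sqrt{D^2+W^2},\qquad \cos\theta=D/b,\quad 0\le\theta\le\pi/2 .$$

The first condition in (2), evaluated at $s=1$, gives $A\le4\varepsilon^{-2}$. Moreover $\Gamma\le s_*^{-2}\le D_*\le A$ and $s_*^{-2}\le A^{1/2}$. In particular $|g_-|/g_+=2\varepsilon^2\Gamma\le4\varepsilon$ is small. Ground states therefore exist by the direct method, and they are smooth by elliptic regularity.

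The lower and upper dressed states are

$$\chi=\big(\cos\tfrac\theta2,\,-\sin\tfrac\theta2\,e^{2in\phi}\big)^T,\qquad
\chi^\perp=\big(\sin\tfrac\theta2\,e^{-2in\phi},\,\cos\tfrac\theta2\big)^T .$$

If $\xi_*<s_*$, then $D_*=D$. The definitions give

$$
\begin{aligned}
&\theta'=\sin\theta\cos\theta\,(2n/s-4\lambda^2s),\\
&\cos\theta\le C(s_*/s)^{2n}\ \text{ for } s_*\le s\le2X,\qquad \theta\le(s/s_*)^{2n}\ \text{ if } D_*=D,\\
&b\le2D_*\ \text{ for } s\le s_*,\qquad b\ge cD_*\ \text{ for } \xi_*\le s\le1/2 .
\end{aligned}
\tag{S1}
$$

Write $\eta=\sqrt{\rho_0}\,y$. The scalar Gross-Pitaevskii equation becomes

$$\varepsilon^2\Delta y=(U+y^2-1)y,\qquad U=s^2-2\varepsilon^2(b-D).$$

Since $0\le b-D\le W$, condition (2) gives $\kappa s^2\le U\le s^2$.

**Lemma 1.** *We have $\sqrt{1-64\varepsilon^2}\,(1-s^2)_+^2\le y\le1$. For $s\ge X$, we have $y\le e^{-c(s^2-X^2)/\varepsilon}$.*

*Proof.* At the maximum of $y$, the equation gives $y\le1$.

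Let $y_-$ be the proposed lower bound. On $s<1$,

$$(U+y_-^2-1)y_-\le-64\varepsilon^2(1-s^2)y_-,\qquad \Delta(1-s^2)^2=16s^2-8 .$$

For $s^2\ge1/2$ we have $\Delta y_-\ge0$, and for $s^2\le1/2$ we have $\Delta y_-\ge-32y_-$. Hence $y_-$ is a subsolution. At an interior maximum of $y_-/y$, the two equations force $y\ge y_-$, which proves the lower bound.

For $s\ge X$ we have $U-1\ge\kappa s^2/2$. The stated Gaussian with $c=\sqrt{\kappa/8}$ is then a supersolution, and the maximum principle gives the last bound. ∎

It follows that $y^2\ge1-64\varepsilon^2-4s^2$, and that $y^2\ge1/4$ on $s\le1/2$. It also follows that $g_+N=\frac12L^4\int y^2$ is comparable to $L^4$.

Following Ref. [17], write

$$\Psi=\eta Z,\qquad Z=u\chi+w\chi^\perp .$$

Integrating by parts, and using the equation for $\eta$ together with $\int|\Psi|^2=\int\eta^2$, gives the exact identity $E[\Psi]=E_\eta+\rho_0F[Z]$. Here

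$$
F=\int\Big[\frac{y^2}2|\nabla Z|^2+2P\Big]+S,\qquad
P=by^2|w|^2+\frac{y^4}{8\varepsilon^2}(1-|Z|^2)^2,
$$

and $S=\pm\frac\Gamma2\int y^4(Z^\dagger\sigma_zZ)^2$, with the sign of $g_-$.

**Lemma 2.** *$|S|\le C+\int P$.*

*Proof.* We have $|Z^\dagger\sigma_zZ|\le|Z|^2$ and $|Z^\dagger\sigma_zZ|\le|Z|^2\cos\theta+2|Z||w|$. Separating the cases $|Z|^2\le2$ and $|Z|^2>2$ gives

$$(Z^\dagger\sigma_zZ)^2\le\min\{4,\ 8\cos^2\theta+16|w|^2\}+4(1-|Z|^2)^2 .$$

The last term is absorbed by $P$, since $\Gamma\le2/\varepsilon$.

On $K_1s_*\le s\le2X$ we have $b\ge cK_1^{2n}D_*\ge8\Gamma$ for a large constant $K_1$, so the $|w|^2$ term is absorbed too. By (S1), the $\cos^2\theta$ term contributes at most $C\Gamma s_*^2\le C$ there.

Elsewhere we use the bound $4$. The inner disk contributes at most $C\Gamma s_*^2$, and the region $s>2X$ contributes an exponentially small amount by Lemma 1. ∎

Consequently,

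$$
F\ge F_0-C,\qquad F_0=\int f,\qquad f=\tfrac12y^2|\nabla Z|^2+P\ge0 .
\tag{S2}
$$

## II. Upper bounds

**Lemma 3.** *For each $0\le k\le n$ there is a state with $N$ atoms and $F\le\pi\Phi_k+C$. For $k=0$ it is axially symmetric.*

*Proof.* Define $\tilde\chi,\tilde\chi^\perp$ by replacing $\theta$ with $\theta\min\{1,s/\xi_*\}$. Place $k$ equally spaced points $x_j$ on the ring $s=s_*/2$, and let $d(x)$ be the distance to the nearest one. Put

$$\beta=-\sum_j\arg(x-x_j),\qquad \alpha=\frac\pi2\min\{1,4nd/\xi_*\},\qquad
Z=e^{i\beta}\sin\alpha\,\tilde\chi+\cos\alpha\,\tilde\chi^\perp .$$

For $k=0$, take $Z=\tilde\chi$. Since $|Z|=1$, the atom number is $N$.

The amplitude $w$ vanishes outside $k+1$ disks of radius at most $\xi_*$, all contained in $s\le s_*$. By (S1), $\int P\le CD_*\xi_*^2=C$. Lemma 2 then gives $|S|\le C$. It remains to bound the kinetic energy.

*Region $s<s_*$.* The vector $\zeta=(e^{i\beta}\sin\alpha,\cos\alpha)$ satisfies $|\nabla\zeta|\le C/\max\{d,\xi_*\}$. The cross terms between different $x_j$ in $|\nabla\beta|^2$ have bounded integrals. Therefore

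$$\int_{s<s_*}|\nabla\zeta|^2\le2\pi k\ell_1+C,\qquad \int_{s<s_*}|\nabla\zeta|\le Cs_* .$$

By (S1), the gradients of $\tilde\chi$ and $\tilde\chi^\perp$ are at most $C/\xi_*$ on $s<\xi_*$ and at most $C/s_*$ on $\xi_*<s<s_*$. Their squares, and their products with $|\nabla\zeta|$, have bounded integrals. Since $y\le1$, this region contributes at most $\pi k\ell_1+C$.

*Region $s>s_*$.* Here $Z=e^{i\beta}\chi$ and $\nabla\beta=-k\,e_\phi/s+O(s_*/s^2)$. We use the identity

$$k^2\cos^2\tfrac\theta2+(2n-k)^2\sin^2\tfrac\theta2=Q_k-2n(n-k)\cos\theta .\tag{S3}$$

For $k\le n$ it gives $|\nabla Z|^2\le Q_k/s^2+\theta'^2/4+Cs_*/s^3$. By (S1) and Lemma 1, this region contributes at most $\pi Q_k\ell_0+C$. ∎

## III. The energy carried by a ring

Define $e(s)=s^2\int_0^{2\pi}f\,d\phi$, so that $F_0=\int e(s)\,ds/s$. Call a ring *good* if $e(s)\le5\pi n^2$, and *bad* otherwise. A bad ring has $e(s)>\pi\max\{Q_k,k^2\}$ for every $0\le k\le2n$.

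We introduce the error function

$$h(s)=(\xi_*/s)^{1/2}+s^2+\min\{s/s_*,\,s_*/s\}^2,\qquad \int_{\xi_*}^{1/2}h\,\frac{ds}s\le C .$$

**Lemma 4.** *There is a constant $C_0\ge1$ such that, on every good ring with $C_0\xi_*\le s\le1/2$, the functions $u$ and $Z_\uparrow$ have no zero and share a winding number $-k(s)$. Moreover:*

*(a) If $s\ge s_*$, then $Z_\downarrow$ has no zero, its winding number is $2n-k(s)$, and $e(s)\ge\pi Q_{k(s)}-Ch(s)$.*

*(b) If $s\le s_*$, then $e(s)\ge\pi k(s)^2-Ch(s)$.*

*Proof.* Let $\tau=(\xi_*/s)^{1/2}$. Since $b\ge cD_*$ and $\varepsilon^{-2}\ge D_*/4$, a good ring satisfies

$$\oint|\partial_\phi Z|^2\le C,\qquad \oint\big[|w|^2+(1-|Z|^2)^2\big]\le C\tau^4 .$$

Also $|\partial_\phi\chi^\perp|\le2n$, so $\partial_\phi w$ is bounded in $L^2$. Apply the inequality

$$\|v\|_\infty^2\le\|v\|_2^2/2\pi+2\|v\|_2\|\partial_\phi v\|_2$$

to $v=w$ and $v=1-|Z|$. This gives $|w|+\big|1-|u|\big|\le C\tau$, and hence

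$$Z_\uparrow=u\cos\tfrac\theta2+O(\tau),\qquad Z_\downarrow=-u\sin\tfrac\theta2\,e^{2in\phi}+O(\tau).$$

We always have $\cos\frac\theta2\ge2^{-1/2}$, and $\sin\frac\theta2\ge c$ for $s\ge s_*$. The statements about zeros and winding numbers follow when $C_0$ is large.

A zero-free function $z$ with winding number $j$ obeys $\oint|\partial_\phi z|^2\ge2\pi j^2\min|z|^2$. Therefore

$$e(s)\ge\pi y^2\Big[k^2\big(\cos\tfrac\theta2-C\tau\big)^2+(2n-k)^2\big(\sin\tfrac\theta2-C\tau\big)_+^2\Big].$$

In particular $|k|\le C$. Since $\varepsilon\le2\xi_*$, we also have $y^2\ge1-Cs^2$. Part (a) now follows from (S3) and the bound on $\cos\theta$ in (S1). Part (b) follows from the bound on $\theta$. ∎

## IV. Proof of Theorem 1

Let $D\le A^{2/3}$. Call a state *rigid* if each spin component has the same winding number on all rings in $s\le1/2$ on which it has no zero. Axially symmetric states are rigid. We bound $F_0$ from below for an arbitrary rigid state.

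If the range $C_0s_*\le s\le1/2$ contains a good ring, Lemma 4(a) shows that the winding numbers are $(-k,2n-k)$ for some integer $k$. By rigidity, $k(s)=k$ on every good ring covered by Lemma 4.

*Case 1: this range contains no good ring, or $k\le0$, or $k\ge2n$.* Every ring in the range then has $e\ge2\pi n^2-Ch$. Integration gives

$$F_0\ge\pi\Phi_0-C=\pi\Phi_1+\pi\ln(A/D_*^{3/2})-C .$$

*Case 2: $0<k<2n$.* By Lemma 4, the rings with $s\ge\xi_*$ contribute at least

$$\pi(Q_k\ell_0+k^2\ell_1)-C\ge\pi\Phi_{k'}-C,\qquad k'=\min\{k,2n-k\}.$$

Now consider a ring with $\varepsilon\le s\le\xi_*$. On it,

$$e(s)\ge\frac18\oint|\partial_\phi Z|^2+\frac1{128}\oint(1-|Z|^2)^2 .$$

If $e(s)$ were below a small absolute constant $c_1$, then $Z$ would be uniformly within $1/4$ of a constant unit vector. One component would have no zero and winding number $0$. This contradicts rigidity, since both $-k$ and $2n-k$ are nonzero.

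These rings therefore contribute at least $c_1\ln(\xi_*/\varepsilon)$. Since $\xi_*\ge A^{-1/3}$ and $\varepsilon\le2A^{-1/2}$, this is at least $\frac{c_1}6\ln A-C$.

Combining either case with (S2) and Lemma 3, every rigid state satisfies

$$F\ge\min F+c\ln(A/D_*^{3/2})-C .$$

The logarithm is as large as we wish when $A$ is large and $D/A^{2/3}$ is small. This proves (ii) and shows that no ground state is rigid.

It remains to prove the contrast statement. Take a component $\Psi_\sigma$ with different winding numbers on two rings. For $s>0$ it is real-analytic, because it solves an elliptic system with analytic coefficients and nonlinearity [18]. Between the two rings it vanishes identically on at most finitely many rings $s=s_j$, each to finite order.

Divide $\Psi_\sigma$ by the corresponding powers of $s-s_j$. This preserves winding numbers and contrasts on all other rings. The quotient still changes its winding number, so it has a zero on some intermediate ring, and it is not identically zero there. Its contrast on that ring is $1$. By continuity, $\sup_r\mathcal C_\sigma(r)=1$. ∎

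## V. Proof of Theorem 2

We use the vortex-ball construction of Jerrard and Sandier [19], in the following form [20, with the exponent $\beta$ there equal to $1/2$].

**Proposition.** *Let*

$$G(T)=\frac12\int_T\Big[|(\nabla-i\mathbf a)u|^2+(\operatorname{curl}\mathbf a)^2+\frac{(1-|u|^2)^2}{2\epsilon^2}\Big].$$

*There are universal constants $\epsilon_0,C'$ with the following property. Let $\epsilon<\epsilon_0$, let $G(\mathcal U)\le\epsilon^{-1/2}$ on a planar domain $\mathcal U$, and let $C'\epsilon^{1/2}<t<1/2$. Denote by $\mathcal U_\epsilon$ the set of points farther than $\epsilon$ from the complement of $\mathcal U$.*

*Then there are disjoint closed balls, with total radius at most $t$, that cover $\{|u|<1/2\}\cap\mathcal U_\epsilon$. For every $2\le\bar C\le(t/\epsilon)^{1/2}$, either their union carries energy at least $\bar C\ln(t/\epsilon)$ in $\mathcal U$, or each ball $\mathcal B\subset\mathcal U_\epsilon$ satisfies*

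$$G(\mathcal B)\ge\pi|d_{\mathcal B}|\Big(\ln\frac t{\epsilon\bar C}-C'\Big),\qquad d_{\mathcal B}=\deg(u,\partial\mathcal B).$$

Let $Z$ come from a ground state. Since $D\ge A^a$, we have $D_*=D$ and $c\ln A\le\ell_1\le\ln A$. By Lemma 3 and (S2),

$$F_0\le\pi\min_k\Phi_k+C\le C\ln A .\tag{S4}$$

Fix $t\le1/20$, to be chosen in Step 4. The constants $C$ below do not depend on $t$, provided $A$ is large in terms of $t$.

**Step 1: reduction to a scalar field.** Put $\mathbf a=i\chi^\dagger\nabla\chi=-(2n/s)\sin^2\frac\theta2\,e_\phi$. Then

$$\chi^\dagger\nabla Z=(\nabla-i\mathbf a)u+w\,\chi^\dagger\nabla\chi^\perp .$$

On $s\le1/2$, (S1) gives $|\nabla\chi^\perp|\le C/s_*$ and $|\operatorname{curl}\mathbf a|\le C/\max\{s,s_*\}^2$. Young's inequality with $\nu=1/\ln A$ yields

$$|\nabla Z|^2\ge(1-\nu)|(\nabla-i\mathbf a)u|^2-\frac{C}{\nu s_*^2}|w|^2 .$$

The last coefficient is smaller than $D$, because $Ds_*^2=e^{2\ell_1}\ge A^c$.

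Separating the cases $|Z|^2\le2$ and $|Z|^2>2$ shows that $(1-|u|^2)^2\le C[|w|^2+(1-|Z|^2)^2]$. Hence, with $\xi=C\xi_*$,

$$f\ge(1-\nu)\,y^2\Big[\frac12|(\nabla-i\mathbf a)u|^2+\frac{(1-|u|^2)^2}{4\xi^2}\Big]\quad\text{on } s\le\tfrac12 .\tag{S5}$$

Apply the Proposition to the disk $s<1/2$, measured in units of $s_*$, with $\epsilon=\xi/s_*$. The curl term contributes $\frac12s_*^2\int(\operatorname{curl}\mathbf a)^2\le C$ in total. By (S4) and (S5), $G(\mathcal U)\le C\ell_1$. The hypothesis therefore holds, and a large constant $\bar C$ excludes the first alternative.

In the original units, we obtain balls of total radius at most $ts_*$. Those contained in $\mathcal U_\epsilon$ satisfy

$$G(\mathcal B)\ge\pi|d_{\mathcal B}|(\ell_1+\ln t-C),\qquad \sum|d_{\mathcal B}|\le C .$$

**Step 2: the energy.** Let $s_1=(\ln A)^{-1/2}$. Let $\mathcal N$ be the sum of $|d_{\mathcal B}|$ over the balls contained in $s<s_1$, and $\mathcal N'$ the sum over the other balls in $\mathcal U_\epsilon$. Put $j=\min\{\mathcal N,n\}$.

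On the first family, $y^2\ge1-C/\ln A$. On the second, $y^2\ge1/4$. By (S5), the balls contribute at least

$$\pi\mathcal N(\ell_1+\ln t)+c\,\mathcal N'\ln A-C$$

to $F_0$.

Call a ring *free* if it meets no ball. Among radii $s\ge s_*$, those that are not free have $\int ds/s\le2t$. On a free ring with $s\le1/4$, the winding number of $u$ is the sum of the enclosed degrees. A good free ring with $s_*\le s\le s_1$ thus has $|k(s)|\le\mathcal N$. By Lemma 4(a), every free ring in this range, good or bad, has $e\ge\pi Q_j-Ch$.

Free rings and balls are disjoint, so their energies add:

$$F_0\ge\pi Q_j\big(\ell_0-\tfrac12\ln\ln A\big)+\pi\mathcal N(\ell_1+\ln t)+c\,\mathcal N'\ln A-C .$$

This also holds when $s_*>s_1$, since the first term is then negative. Comparison with (S4) forces $\mathcal N'=0$.

We may therefore repeat the estimate with all free rings in $s_*\le s\le1/4$, which gives

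$$F_0\ge\pi Q_j\ell_0+\pi\mathcal N(\ell_1+\ln t)-C .\tag{S6}$$

By (S4), $\mathcal N\le n$ and $\Phi_{\mathcal N}\le\min_k\Phi_k+n\ln(1/t)+C$. Equations (S2) and (S6), together with Lemma 3, prove Eq. (7).

**Step 3: the winding numbers.** Suppose $\Lambda D_{k+1}\le D\le D_k/\Lambda$. By Eq. (6), $\Phi_i-\Phi_k\ge\frac12\ln\Lambda$ for all $i\ne k$ in $\{0,\dots,n\}$. For $\Lambda$ large in terms of $t$, this forces $\mathcal N=k$.

Consider a free ring in $s_*\le s\le1/4$ that is bad or has $k(s)\neq k$. Since $|k(s)|\le k\le n$ on good free rings, it has $e\ge\pi(Q_k+1)-Ch$. This exceeds the estimate used in (S6) by $\pi$. By (S4), such radii have $\int ds/s\le C\ln(1/t)$. Lemma 4(a) now proves (i).

Part (ii) follows from Eq. (7) and the symmetric state of Lemma 3.

**Step 4: the density modulation.** Let $k\ge2$. Then $\ell_0\ge c\ln A$, so Step 3 provides a free ring on which $u$ has winding number $-k$. Since $\mathcal N=k$, the degrees of the balls sum to $-k$.

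Suppose that all balls of nonzero degree lie in $s<10ts_*$. Every free ring with $10ts_*\le s\le s_*$ then has winding number $-k$, and so $e\ge\pi k^2-Ch$ by Lemma 4(b). The remaining radii in this range have $\int ds/s\le1/5$. These rings were not used in (S6), and adding them gives

$$F_0\ge\pi\Phi_k+\pi(k^2-k)\ln(1/t)-C .$$

We now fix $t$ so small that this contradicts (S4).

Some ball of nonzero degree therefore lies in $8ts_*\le s<s_1$, and it contains a zero of $u$. The ring through that zero is connected and too large to fit in one ball, so the disjoint closed balls cannot cover it. Hence $|u|\ge1/2$ somewhere on this ring. At that point the lower dressed density is $\rho_0y^2|u|^2>\rho_0/5$. Enlarging $\Lambda$ if necessary proves (iii). ∎
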